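\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf R}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\head}[1]{\vspace{.1in}\noindent{\bf #1}}

\newtheorem{Theorem}{Theorem}

\begin{document}

\title{Multi-time distributions of one dimensional coalescing and annihilating particle systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the multi-time intensities of coalescing, annihilating and mixed systems of Brownian motions on the line, for every deterministic initial condition and every extreme entrance law. The $n$-point intensity is an explicit weighted sum of $2^n$ Pfaffians. We also prove that, whenever two particles can coalesce, the system is not an extended Pfaffian point process for any kernel.
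\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let Brownian particles move independently on the real line until two of them meet. The pair then annihilates with probability $\theta$, and coalesces into one particle with probability $1-\theta$. The values $\theta=1$ and $\theta=0$ give annihilating and coalescing Brownian motions (ABMs and CBMs). At a fixed time the particles form a Pfaffian point process. This was proved by Tribe and Zaboronski \cite{TZ11} for ABMs and CBMs under the maximal entrance law, and in \cite{GPTZ,TZ26} for all $\theta$, all deterministic initial conditions and all extreme entrance laws. Further fixed time results appear in \cite{Sn} and in \cite{PTZ}, where sums of two Pfaffians arise on a ring.

Less is known about several times. Tribe, Yip and Zaboronski \cite{TYZ} showed that ABMs under the maximal entrance law form an extended Pfaffian point process. They withdrew the corresponding claim for CBMs and left the description of their multi-time distributions open. Mayer and Sollich \cite{MS} adapted the similarity transformation between coalescence and annihilation to multi-time averages, and particular two-time correlation and response functions are calculated in \cite{MS,DFH}. In this paper we find all the multi-time intensities, for all $\theta$, and decide when they are Pfaffian.

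\head{Notation.}
Let $g_r(z)=(2\pi r)^{-1/2}e^{-z^2/2r}$, let $G_r$ be convolution with $g_r$, and put $\epsilon(x,y)=\sgn(y-x)$, with $\sgn(0)=0$. A \emph{scalar kernel} is a bounded measurable antisymmetric function on $\R^2$. The formula
\[
H_rA=\epsilon+(G_r\otimes G_r)(A-\epsilon)
\]
defines a semigroup on scalar kernels. If $A$ is in the range of $H_r$ with $r>0$, then $A-\epsilon$ is smooth with bounded derivatives. For such $A$ and $\alpha,\beta\in\{0,1\}$ we set
\[
A^{00}=A,\qquad A^{\alpha\beta}=(-\partial_x)^\alpha(-\partial_y)^\beta(A-\epsilon)\quad\mbox{if }(\alpha,\beta)\ne(0,0).
\]
Let $N_t$ be the empirical measure of the particles at time $t$. For $\by\in V_{2m}=\{y_1<\dots<y_{2m}\}$ and a simple point measure $\mu$, put
\[
I(\by)=\bigcup_{j=1}^m(y_{2j-1},y_{2j}),\qquad s_\mu(\by)=(-\theta)^{\mu(I(\by))},\qquad S_t(\by)=s_{N_t}(\by),
\]
with $0^0=1$. We allow $m=0$, and call the $S_t(\by)$ spin variables. Let $A^\mu$ be the scalar kernel equal to $s_\mu$ on $V_2$.

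\vspace{.1in}

We use the following facts from \cite{TZ26} (see also \cite{TZ11,GPTZ}), stated for standard Brownian motions. The system is a Markov process on locally finite simple point measures. Started from a deterministic $\mu$, it satisfies
\begin{equation}\label{spin}
E[S_t(\by)]=\Pf\left[(H_tA_0)(y_i,y_j):1\le i,j\le 2m\right]\qquad(t>0,\ \by\in V_{2m})
\end{equation}
with $A_0=A^\mu$, and each intensity of $N_t$ is bounded uniformly in $\mu$. Every extreme entrance law satisfies (\ref{spin}) for some scalar kernel with $|A_0|\le1$. The maximal entrance law corresponds to $A_0=0$. We regard deterministic initial conditions as entrance laws.

Fix distinct space-time points $(t_1,z_1),\dots,(t_n,z_n)$ with $0<t_1\le\dots\le t_n$. Let $r_1<\dots<r_k$ be the distinct times among them, and $r_0=0$. For $U\subseteq\{1,\dots,n\}$ introduce the signs
\[
\sigma_l(x)=\prod_{i\in U:\ t_i=r_l}\sgn(x-z_i)\qquad(1\le l\le k),
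\]
and $\sigma_0=1$. We insert these signs into the heat flow by setting
\[
A_l=H_{r_l-r_{l-1}}\big((\sigma_{l-1}\otimes\sigma_{l-1})A_{l-1}\big),\qquad
T_{ll'}=G_{r_{l'}-r_{l'-1}}\,\sigma_{l'-1}\cdots G_{r_{l+1}-r_l}\,\sigma_l\quad(l<l'),
\]
where the signs act by multiplication. Let $K^U$ be the antisymmetric $2n\times2n$ matrix, with rows $(1,0),(1,1),\dots,(n,0),(n,1)$, given by
\begin{equation}\label{KU}
K^U_{(i,\alpha),(j,\beta)}=
\begin{cases}
A_l^{\alpha\beta}(z_i,z_j)&\mbox{if }t_i=t_j=r_l,\\[3pt]
\big((-\partial)^\beta\,T_{ll'}A_l^{\alpha0}(z_i,\cdot)\big)(z_j)&\mbox{if }t_i=r_l<t_j=r_{l'}.
\end{cases}
\end{equation}

\begin{Theorem}\label{T1}
Let $\theta\in[0,1]$ and $\kappa=(1-\theta)/(1+\theta)$. Under any entrance law satisfying (\ref{spin}), in particular under any deterministic initial condition or extreme entrance law, the multi-time joint intensities are
\begin{equation}\label{main}
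\rho_{t_1\ldots t_n}(z_1,\dots,z_n)=2^{-n}\sum_{U\subseteq\{1,\dots,n\}}\kappa^{|U|}\,\Pf K^U .
\end{equation}
\end{Theorem}

For $\theta=1$ only $U=\emptyset$ contributes, and the process is extended Pfaffian. For CBMs, (\ref{main}) is the plain average of $2^n$ Pfaffians. An entry of $K^U$ depends, through the signs, on points other than the two which label it. The next theorem shows that this dependence cannot be removed.

Say that the system is of \emph{finite Pfaffian type} on a set $\mathcal T$ of times if there are integers $M,q\ge1$, complex numbers $\lambda_1,\dots,\lambda_M$ and antisymmetric complex $2\times2$ matrix kernels $K_1,\dots,K_M$ on $\mathcal T\times\R\times\{1,\dots,q\}$ such that
\begin{equation}\label{type}
\rho_{t_1\ldots t_n}(z_1,\dots,z_n)=\sum_{l=1}^M\lambda_l\sum_{\nu\in\{1,\dots,q\}^n}\Pf\left[K_l(t_i,z_i,\nu_i;t_j,z_j,\nu_j):1\le i,j\le n\right]
\end{equation}
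for all $n$, all $t_i\in\mathcal T$ and almost all $z_i$. No regularity is asked of the kernels. Extended Pfaffian processes are the case $M=q=\lambda_1=1$. The definition also covers finite mixtures of them, and processes that become Pfaffian once each particle is given one of finitely many hidden labels.

\begin{Theorem}\label{T2}
Let $\theta<1$.
\begin{enumerate}
\item[(i)] Under the maximal entrance law, the system is not of finite Pfaffian type on $\{s,t\}$, for any $0<s<t$.
\item[(ii)] Under any entrance law such that $P[N_r(\R)\ge2]>0$ for some $r>0$, the system is not of finite Pfaffian type on $(0,\infty)$.
\end{enumerate}
In both cases (\ref{type}) fails already for $n=4$.
\end{Theorem}

\noindent{\bf Remarks.}

\noindent{\bf 1.} The two theorems give a complete classification for extreme entrance laws: \emph{the process is extended Pfaffian if and only if $\theta=1$ or there is almost surely at most one particle.} Indeed, a system with at most one particle is determinantal, hence Pfaffian, with kernel $\rho_t(y)-I_{\{s<t\}}g_{t-s}(y-x)$. The proof of (ii) uses three times. We do not decide for which entrance laws, other than the maximal one, two times suffice.

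\noindent{\bf 2.} For $\theta=1$, the extended kernel given by (\ref{main}) is, for $s<t$ and $A=H_sA_0$,
\[
K^{\alpha\beta}(s,x;t,y)=\tfrac12\big(G_{t-s}A^{\alpha\beta}(x,\cdot)\big)(y)-I_{\{\alpha=0,\beta=1\}}\,g_{t-s}(y-x).
\]
Taking $A_0=0$ recovers the theorem of \cite{TYZ}, up to conventions. (The arXiv version of \cite{TYZ} prints the last term with coefficient $2$. The value $1$ is forced by the short time behaviour $\rho_{st}(x,y)\approx\rho_s(x)g_{t-s}(y-x)$.) We recall a lattice analogue of the case $\theta=1$ from the thesis \cite{Ga}, and our claim of novelty concerns $\theta<1$.

\noindent{\bf 3.} The signs $\sigma_k$ attached to the last time do not enter $K^U$. For a single time, (\ref{main}) therefore collapses to the known formula $(1+\theta)^{-n}\Pf K^\emptyset$.

\noindent{\bf 4.} For CBMs we also obtain the multi-time empty interval probabilities, which determine the law, as finite sums of Pfaffians. See Theorem \ref{T4}.

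\vspace{.1in}

Theorem \ref{T1} is proved in Section 2. We follow \cite{TYZ} in running an induction on mixed spin and particle correlations. The new ingredient is the sign identity (\ref{signid}). Theorem \ref{T2} is proved in Section 3, by showing that the four-point intensities violate a rank bound.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Pfaffian formulae.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $N_t^{(p)}(\psi)$ for the sum of $\psi(x_1,\dots,x_p)$ over ordered $p$-tuples of distinct particles at time $t$. Let $\bz_l\in\R^{n_l}$ list the $z_i$ with $t_i=r_l$. For a bounded random variable $X$, we write $E[X\prod_iN_{t_i}(\delta_{z_i})]=F(\bz)$ to mean that
\[
E\Big[X\prod_{l=1}^kN^{(n_l)}_{r_l}(\psi_l)\Big]=\int_{\R^n}F(\bz)\prod_{l=1}^k\psi_l(\bz_l)\,d\bz
\]
for all continuous compactly supported $\psi_l$. The case $X=1$ defines the intensities. Since the fixed time intensities are bounded, particle counts in bounded sets have all moments, and a given space-time point is almost surely unoccupied.

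A \emph{state} is a triple $\Gamma=(C,f,A)$, where $C$ is an antisymmetric matrix of even order (possibly empty), $f$ is a bounded measurable function on $\R$ with one component for each row of $C$, and $A$ is a scalar kernel. To a state we attach the bordered Pfaffians
\[
P_\Gamma(\by)=\Pf\begin{pmatrix}C&\big(f(y_j)\big)_j\\-\big(f(y_j)\big)_j^T&\big(A(y_i,y_j)\big)_{ij}\end{pmatrix},\qquad\by\in V_{2m},\ m\ge0 .
\]
We need three operations on states.
\begin{itemize}
\item \emph{Heat flow:} $H_r\Gamma=(C,G_rf,H_rA)$.
\item \emph{Sign change:} $\sigma\Gamma=(C,\sigma f,(\sigma\otimes\sigma)A)$. Note that $P_{\sigma\Gamma}(\by)=P_\Gamma(\by)\prod_j\sigma(y_j)$.
\item \emph{Marking:} let $\Gamma$ be in the range of $H_r$, $r>0$, and let $\bz\in\R^p$. The state $\Gamma[\bz]$ has $2p$ new rows $(i,\alpha)$ appended to $C$. The entries between the old rows and the column $(j,\beta)$ are $(-\partial)^\beta f(z_j)$. The entry between $(i,\alpha)$ and $(j,\beta)$ is $A^{\alpha\beta}(z_i,z_j)$. The new components of $f$ are $A^{\alpha0}(z_i,\cdot)$, and $A$ is unchanged.
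\end{itemize}
Start from $\Gamma^U_0=(\emptyset,\emptyset,A_0)$ and define
\[
\Gamma^U_l=\sigma_l\big((H_{r_l-r_{l-1}}\Gamma^U_{l-1})[\bz_l]\big).
\]
Comparison with (\ref{KU}) shows that the matrix component of $\Gamma_k^U$ is $K^U$. So Theorem \ref{T1} is the case $m=0$ of the following statement.

\begin{Theorem}\label{T3}
Assume (\ref{spin}). For $t\ge t_n$, $m\ge0$ and $\by\in V_{2m}$,
\[
E\Big[S_t(\by)\prod_{i=1}^nN_{t_i}(\delta_{z_i})\Big]=2^{-n}\sum_U\kappa^{|U|}\,P_{H_{t-t_n}\Gamma_k^U}(\by).
\]
\end{Theorem}

\head{Step 1. Heat flow of bordered Pfaffians.}
Let $(Y_u)$ be the ordered positions of ABMs started from $\by\in V_{2m}$. We construct them from independent Brownian motions $B^1,\dots,B^{2m}$ by deleting pairs when they meet. We claim that for every state and every $r>0$,
\begin{equation}\label{heat}
E_\by[P_\Gamma(Y_r)]=P_{H_r\Gamma}(\by).
\end{equation}
The argument is essentially that of \cite{TZ11,TYZ}. For $u>0$, the function $P_{H_u\Gamma}(\by)$ extends smoothly to $\overline V_{2m}$. In each term of the Pfaffian, each $y_j$ occurs in exactly one factor, and each factor solves the heat equation in its own variables. Hence $\partial_uP_{H_u\Gamma}=\frac12\Delta P_{H_u\Gamma}$.

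On the face $y_j=y_{j+1}$, the rows of $y_j$ and $y_{j+1}$ agree outside their common $2\times2$ block, whose upper entry is $1$. Subtracting one row and column from the other shows that the Pfaffian equals the one with both points deleted. By It\^o's formula, $P_{H_{r-u}\Gamma}(Y_u)$ is therefore a bounded continuous martingale for $u\in[0,r)$.

Almost surely, the set of surviving particles is constant near time $r$. Also $G_{r-u}f(B^i_u)=E[f(B^i_r)\,|\,B_v,\ v\le u]\to f(B^i_r)$ almost surely as $u\uparrow r$, and the same applies to $(G_{r-u}\otimes G_{r-u})(A-\epsilon)(B^i_u,B^j_u)$. So the martingale converges to $P_\Gamma(Y_r)$, which proves (\ref{heat}).

\head{Step 2. Duality.}
If no $y_j$ is an atom of $\mu$, then $\Pf[A^\mu(y_i,y_j)]=s_\mu(\by)$. To see this, subtract $s_\mu(y_1,y_2)$ times the second row and column from the first, and use induction on $m$. Now combine the Markov property, (\ref{spin}) for deterministic initial conditions, and (\ref{heat}). If $W$ is integrable and determined by the process up to time $r<t$, we obtain
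\begin{equation}\label{dual}
E[W S_t(\by)]=E_\by\big[F(Y_{t-r})\big],\qquad\mbox{where }F(\by')=E[WS_r(\by')].
\end{equation}

\head{Step 3. Particles from spins.}
Fix $\by\in V_{2m}$. Let $\mathcal O\subset\R^p$ be the set of $\bz$ whose coordinates are distinct from each other and from the $y_j$. For $\bz\in\mathcal O$ and small $h>0$, put $J_i=(z_i,z_i+h)$, and let $\nu(\bz)$ be the number of $z_i$ in $I(\by)$. For $B\subseteq\{1,\dots,p\}$, let $\by^B$ list in increasing order the $y_j$ and the end points of the $J_i$, $i\in B$. For a function $F$ on $\bigcup_m V_{2m}$ define
\[
\Delta_hF(\bz)=h^{-p}\,\theta^{\nu(\bz)}\sum_B(-1)^{|B|}F(\by^B).
\]
Adding the end points of $J_i$ removes $J_i$ from $I(\by)$ if $z_i\in I(\by)$, and adds it otherwise. So, when no end point is an atom of $\mu$,
\[
\Delta_hs_\mu(\bz)=h^{-p}(-\theta)^{\nu(\bz)+\mu(I(\by)\setminus\bigcup_iJ_i)}\prod_{i=1}^p\big(1-(-\theta)^{\mu(J_i)}\big).
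\]
This is at most $(2/h)^p\prod_i\mu(J_i)$ in modulus. When every $\mu(J_i)\le1$, it equals
$((1+\theta)/h)^p\,s_\mu(\by)\prod_i\mu(J_i)$.

Let $\psi$ be continuous with compact support in $\mathcal O$. Then $\int\psi\,\Delta_hS_t\,d\bz$ converges almost surely to $(1+\theta)^pS_t(\by)N_t^{(p)}(\psi)$. It is dominated by a constant multiple of $N_t(L)^p$, for a bounded interval $L$. Thus for square integrable $W$,
\begin{equation}\label{insert}
E\big[WS_t(\by)N_t^{(p)}(\psi)\big]=(1+\theta)^{-p}\lim_{h\downarrow0}\int\psi(\bz)\,E[W\Delta_hS_t(\bz)]\,d\bz .
\end{equation}

\head{Step 4. Differences of Pfaffians.}
Let $\Gamma$ be in the range of $H_r$, $r>0$. Form its bordered matrix $M_h$ at the points $z_1,z_1+h,\dots,z_p,z_p+h,y_1,\dots,y_{2m}$, taken in this order. Each pair $z_i,z_i+h$ is adjacent on the line, so sorting the points is an even permutation. Let $M_h'$ be obtained from $M_h$ by subtracting $1$ from each entry $(z_i,z_i+h)$, keeping antisymmetry. Since the Pfaffian is affine in each of these entries,
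\[
\sum_B(-1)^{|B|}P_\Gamma(\by^B)=(-1)^p\Pf M_h' .
\]
In $M_h'$, replace each row $z_i+h$ by $h^{-1}(\mbox{row }z_i-\mbox{row }(z_i+h))$, and do the same for columns. This multiplies the Pfaffian by $(-1/h)^p$. The subtracted $1$'s cancel the jump of $\epsilon$, so the entries converge to those of the bordered matrix of $\Gamma[\bz]$. Hence
\begin{equation}\label{diff}
\lim_{h\downarrow0}\Delta_hP_\Gamma(\bz)=\theta^{\nu(\bz)}P_{\Gamma[\bz]}(\by).
\end{equation}
The convergence is bounded on compact subsets of $\mathcal O$, with a bound depending on $\Gamma$ only through bounds on its entries and their derivatives.

The factor $\theta^{\nu(\bz)}$ is where the case $\theta<1$ departs from \cite{TYZ}. A point $z$ lies in $I(\by)$ exactly when an odd number of the $y_j$ lie to its left. Therefore
\begin{equation}\label{signid}
\frac{\theta^{I_{\{z\in I(\by)\}}}}{1+\theta}=\frac12\Big(1+\kappa\prod_{j=1}^{2m}\sgn(y_j-z)\Big).
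\end{equation}
Multiplying (\ref{signid}) over $z=z_1,\dots,z_p$ gives
\begin{equation}\label{expand}
\frac{\theta^{\nu(\bz)}}{(1+\theta)^p}P_{\Gamma[\bz]}(\by)=2^{-p}\sum_{B\subseteq\{1,\dots,p\}}\kappa^{|B|}P_{\sigma_B(\Gamma[\bz])}(\by),\qquad\sigma_B=\prod_{i\in B}\sgn(\cdot-z_i).
\end{equation}

\head{Step 5. Induction.}
We prove Theorem \ref{T3} for all $m$ at once, by induction on the number $k$ of distinct times. For $k=0$ and $t>0$ it is (\ref{spin}).

Suppose it holds for $k-1$, and take $W=\prod_{l<k}N^{(n_l)}_{r_l}(\psi_l)$. Then $E[WS_{r_k}(\cdot)]$ is an integral over $\bz_1,\dots,\bz_{k-1}$ of a combination of the functions $P_\Gamma$, with $\Gamma=H_{r_k-r_{k-1}}\Gamma^U_{k-1}$. These states and their derivatives are bounded uniformly in $\bz_1,\dots,\bz_{k-1}$. Applying (\ref{insert}), (\ref{diff}) and (\ref{expand}) with $p=n_k$ gives the theorem at $t=r_k$, for $\psi_k$ supported in $\mathcal O$. Neither side charges the complement of $\mathcal O$, so this restriction can be dropped. The case $t>r_k$ then follows from (\ref{dual}) and (\ref{heat}). This proves Theorems \ref{T3} and \ref{T1}. \hfill$\Box$

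\vspace{.1in}

The entries of $K^U$ are bounded in terms of the times alone when $|A_0|\le1$. By dominated convergence they are continuous in $\bz$ wherever the points $(t_i,z_i)$ are distinct. Conditioning on $N_r$ for some $r<t_1$, we see that under \emph{every} entrance law the multi-time intensities exist, are bounded, and are continuous on this set. We always use these versions.

\head{Step 6. Empty intervals for CBMs.}
For $J=(a,b)$, let $\pi$ be the map sending $[a,b]$ to $a$ and fixing all other points. Let $\chi=-1$ on $(-\infty,b]$ and $\chi=1$ on $(b,\infty)$. Given $\Gamma=(C,f,A)$, define two states $\Gamma^\pm$ as follows.
\begin{itemize}
\item Append two rows $a,b$ to $C$. The new columns have entries $f(a),f(b)$ in the old rows, and the $(a,b)$ entry is $A(a,b)\pm1$.
\item Replace $f$ by $f\circ\pi$, and append the components $A(a,\pi\,\cdot)-I_{[a,b]}$ and $A(b,\pi\,\cdot)$.
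\item Replace $A$ by $A(\pi x,\pi y)+\epsilon(x,y)I_{\{\pi x=\pi y\}}$.
\end{itemize}
Put $E_J^+\Gamma=\Gamma^+$ and $E_J^-\Gamma=\chi\Gamma^-$.

\begin{Theorem}\label{T4}
Let $\theta=0$ and assume (\ref{spin}). For $0<t_1\le\dots\le t_n$ and bounded open intervals $J_1,\dots,J_n$,
\[
P[N_{t_1}(J_1)=\dots=N_{t_n}(J_n)=0]=2^{-n}\sum_{e\in\{+,-\}^n}\Pf C^e,
\]
where $C^e$ is the $2n\times2n$ matrix component of the state
$E^{e_n}_{J_n}H_{t_n-t_{n-1}}\cdots E^{e_1}_{J_1}H_{t_1}(\emptyset,\emptyset,A_0)$.
\end{Theorem}

\noindent{\bf Proof.} Extend $S_t$ and $P_\Gamma$ to tuples with repeated points, by sorting and then deleting coincident pairs. As in Step 1, for $P_\Gamma$ this amounts to putting the entry $1$ above the diagonal between coincident points. Consequently
\[
P_{\Gamma^\pm}(\by)=P_\Gamma(\pi\by,a,b)\pm P_\Gamma(\pi\by).
\]
Now $S_t(\by)$ is the indicator that $I(\by)$ is empty. So, almost surely, $I_{\{N_t(J)=0\}}S_t(\by)$ equals $S_t(\pi\by,a,b)$ if $\prod_j\chi(y_j)=1$, and equals $S_t(\pi\by)$ otherwise. That is,
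\[
I_{\{N_t(J)=0\}}S_t(\by)=\tfrac12\big(S_t(\pi\by,a,b)+S_t(\pi\by)\big)+\tfrac12\big(S_t(\pi\by,a,b)-S_t(\pi\by)\big)\prod_j\chi(y_j).
\]
Hence, if $E[WS_t(\cdot)]$ is a linear combination of functions $P_\Gamma$, multiplying $W$ by $I_{\{N_t(J)=0\}}$ replaces each $P_\Gamma$ by $\frac12(P_{E_J^+\Gamma}+P_{E_J^-\Gamma})$. Alternate this with (\ref{dual}) and (\ref{heat}), and finally take $m=0$. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof that coalescing systems are not Pfaffian.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We treat the Pfaffian property as an algebraic constraint on finitely many values of the intensities, a point of view found in \cite{BR}. Step 1 shows that (\ref{type}) forces a certain rank to grow at most quadratically. Steps 2 and 3 exhibit cubic growth in case (i), and Steps 4 to 6 do so in case (ii). Throughout, $\theta<1$.

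\head{Step 1. A rank bound.}
Suppose that (\ref{type}) holds for $n=4$. Let $Z\subset\mathcal T\times\R$ have $2d$ points, and let $t\in\mathcal T$ be a time not occurring in $Z$. For a three point subset $X\subseteq Z$, let $\rho_X(w)$ be the intensity at $X\cup\{(t,w)\}$. We claim that
\begin{equation}\label{rank}
\dim\mbox{span}\{\rho_X:X\subseteq Z,\ |X|=3\}\le M(1+8q^2d^2).
\end{equation}
Expand each Pfaffian in (\ref{type}) along the two rows belonging to $(t,w,\nu)$, and sum over this label $\nu$. The result is a linear combination, with coefficients independent of $w$, of the following functions of $w$. For each $l\le M$ there is the function $\sum_\nu K_l^{12}(t,w,\nu;t,w,\nu)$. For each $l\le M$ and each pair among the $4qd$ rows belonging to $Z\times\{1,\dots,q\}$, there is the sum over $\nu$ of the $2\times2$ minor of $K_l$ in those rows and the two columns of $(t,w,\nu)$.

There are at most $M(1+8q^2d^2)$ such functions. So every larger minor of a matrix $(\rho_X(w_j))_{X,j}$ vanishes for almost all positions of the points of $Z$ and the $w_j$. By continuity it vanishes for all positions, and (\ref{rank}) follows.

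\head{Step 2. Two times: locating a singularity.}
Take the maximal entrance law. By Brownian scaling we may assume $s=1/4$, so that
\[
A(x,y):=(H_sA_0)(x,y)=\epsilon(x,y)-\erf(y-x).
\]
Put $\tau=t-s$, and let $0<a<b<1$ and $c>2$. For $u<v$, let $M(u,v)$ be the $8\times8$ matrix with rows $a,a',b,b',c,c',u,v$ and entries $A^{\alpha\beta}$, where a prime indicates the index $1$. By (\ref{insert}) and (\ref{diff}),
\[
E[S_s(u,v)N_s(\delta_a)N_s(\delta_b)N_s(\delta_c)]=(1+\theta)^{-3}\Phi(u,v),
\]
where $\Phi(u,v)=\theta^{|\{a,b,c\}\cap(u,v)|}\Pf M(u,v)$. Started from $\mu$, the one-point intensity at $(\tau,w)$ is
\[
\frac{(H_\tau A^\mu)^{01}(w,w)}{1+\theta}=\frac1{(1+\theta)\tau}\int_{u<v}(v-u)g_\tau(w-u)g_\tau(w-v)\big(1-s_\mu(u,v)\big)\,du\,dv .
\]
Put $\xi=(u+v)/2$, so that $g_\tau(w-u)g_\tau(w-v)=g_{\tau/2}(w-\xi)g_{2\tau}(v-u)$. The Markov property then gives
\begin{equation}\label{conv}
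\rho_{ssst}(a,b,c,\cdot)=\mbox{const}-\frac{2}{(1+\theta)^4\tau}\,G_{\tau/2}h_{abc},
\end{equation}
where the constant depends on $a,b,c$, and $h_{abc}$ is the bounded function
\[
h_{abc}(\xi)=\int_{-\infty}^\xi k(2\xi-2u)\,\Phi(u,2\xi-u)\,du,\qquad k(x)=xg_{2\tau}(x).
\]

For $u<v$, the function $\Phi$ is a polynomial in the signs of $u-x$ and $v-x$, $x\in\{a,b,c\}$. Its coefficients are entire in $(u,v)$, and bounded when the imaginary parts are bounded. So, almost everywhere,
\[
\Phi(u,v)=\sum_{x,x'\in\{-\infty,a,b,c\}}I_{\{u>x,\ v>x'\}}\Phi_{xx'}(u,v)
\]
with functions $\Phi_{xx'}$ of the same kind. The term $(x,x')$ contributes to $h_{abc}$ an integral over $x<u<\min(\xi,2\xi-x')$. This is real analytic in $\xi$ except possibly at $x$, $x'$ and $(x+x')/2$. Near $\xi_0=(a+b)/2$ the term $(b,a)$ vanishes, and only the term $(a,b)$ can be singular. Thus, near $\xi_0$,
\begin{equation}\label{sing}
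h_{abc}(\xi)=\mbox{analytic}+I_{\{\xi>\xi_0\}}J_{ab}(\xi;c),
\end{equation}
where
\[
J_{ab}(\xi;c)=\int_a^{2\xi-b}k(2\xi-2u)\,\Phi_{ab}(u,2\xi-u)\,du
\]
is entire in $\xi$ and real analytic in $c$. Here $\Phi_{ab}$ is the mixed jump of $\Phi$ across $u=a$ and $v=b$:
\begin{equation}\label{jump}
\Phi_{ab}=\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'\,\theta^{I_{\{\sigma=-1\}}+I_{\{\sigma'=1\}}}\Pf M^{\sigma\sigma'}.
\end{equation}
The matrix $M^{\sigma\sigma'}$ is the analytic continuation of $M$ from the part of a neighbourhood of $(a,b)$ in which $\sgn(u-a)=\sigma$ and $\sgn(v-b)=\sigma'$.

\head{Step 3. Two times: linear independence.}
Fix $\xi\in(\xi_0,b)$ and put $v_*=2\xi-a>b$. We show that, as $c\to\infty$,
\begin{equation}\label{asym}
J_{ab}(\xi;c)-J_{ab}(\xi;\infty)\sim C(\xi)\,c^{-2}e^{-(c-b)^2-(c-v_*)^2},\qquad C(\xi)\ne0 .
\end{equation}
In the integral defining $J_{ab}$ we have $a\le u<b\le v\le v_*$ and $u+v=2\xi<2b$. Write $e(x)=2\pi^{-1/2}e^{-x^2}$. The entries of $M$ that depend on $c$ are, for $y\in\{a,b,u,v\}$ and $x\in\{a,b\}$,
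\begin{align*}
M_{yc}&=\erfc(c-y),&M_{yc'}&=e(c-y),\\
M_{x'c}&=-e(c-x),&M_{x'c'}&=-2(c-x)e(c-x).
\end{align*}
Expand each Pfaffian in (\ref{jump}) along the rows $c,c'$. The term containing $M_{cc'}=e(0)$ does not depend on $c$, and gives $J_{ab}(\xi;\infty)$. Every other term is a minor
\[
\omega(i,j)=M_{ic}M_{jc'}-M_{ic'}M_{jc}
\]
times a signed $4\times4$ Pfaffian that does not depend on $c$. Unless $(i,j)$ is $(b,v)$ or $(b',v)$, the positions of the two rows sum to at most $2b<b+v_*$. The term is then exponentially smaller than the right side of (\ref{asym}). For the two remaining pairs, the expansion $\erfc(x)/e(x)=1/(2x)+O(x^{-3})$ gives
\begin{align*}
\omega(b,v)&=e(c-b)e(c-v)\,O(c^{-2}),\\
\omega(b',v)&=e(c-b)e(c-v)\Big(\frac{v-b}c+O(c^{-2})\Big).
\end{align*}
The factor $e(c-v)$ concentrates the integral within distance $O(1/c)$ of the end point $u=a$, $v=v_*$. Up to a fixed sign, the coefficient of $\omega(b',v)$ is the Pfaffian of the rows $a,a',b,u$. At $u=a$ this Pfaffian is
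\begin{align*}
M_{aa'}M_{bu}-M_{ab}M_{a'u}+M_{au}M_{a'b}
&=-e(0)\erfc(b-a)+\erfc(b-a)e(0)-\sigma e(b-a)\\
&=-\sigma e(b-a).
\end{align*}
Summing with the weights in (\ref{jump}) gives $(1-\theta^2)e(b-a)$, which is not zero. Also $k(2\xi-2a)>0$ and $v_*>b$. Laplace's method at the end point supplies a further factor $1/(2c)$, and (\ref{asym}) follows.

Different values of $\xi$ give different exponential rates in (\ref{asym}). So for distinct $\xi_1,\dots,\xi_d\in(\xi_0,b)$, the functions $c\mapsto J_{ab}(\xi_j;c)$ are linearly independent on $(2,\infty)$. The analytic function $\det[J_{ab}(\xi_j;c_l)]$ is therefore non-zero for almost all $(c_1,\dots,c_d)\in(2,\infty)^d$.

Choose $d$ points $Z_1\subset(0,1)$ for which the midpoints $(a+b)/2$, $a\le b$, are all distinct. By the above, we can choose $d$ points $Z_2\subset(2,\infty)$ such that, for every $a<b$ in $Z_1$, the functions $J_{ab}(\cdot\,;c)$, $c\in Z_2$, are linearly independent.

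Suppose that $\sum\ell_{abc}\,\rho_{ssst}(a,b,c,\cdot)=0$, the sum being over $a<b$ in $Z_1$ and $c\in Z_2$. Since $G_{\tau/2}$ is injective on bounded functions, (\ref{conv}) shows that $\sum\ell_{abc}h_{abc}$ is almost everywhere constant. At the midpoint of a given pair $a<b$, the functions belonging to all other pairs are analytic. By (\ref{sing}), $\sum_c\ell_{abc}J_{ab}(\cdot\,;c)=0$, and so every $\ell_{abc}$ vanishes.

The dimension in (\ref{rank}), for $Z=\{s\}\times(Z_1\cup Z_2)$, is thus at least $d\binom d2$. This is a contradiction for large $d$, and proves Theorem \ref{T2}(i).

\head{Step 4. Two particles.}
Write $g=g_1$, and let $\rho^\mu(w,z)$ be the intensity at the points $(1,w)$, $(2,z)$ for the system started from $\mu$. Choose $d$-point sets $Z_1,Z_2\subset\R$ such that the sums $a+b+z$, for $a<b$ in $Z_1$ and $z\in Z_2$, are distinct. We claim that
\begin{equation}\label{two}
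\dim\mbox{span}\{\rho^{\delta_a+\delta_b}(\cdot,z):a<b\mbox{ in }Z_1,\ z\in Z_2\}\ge d\binom d2-d-2d^2 .
\end{equation}
Start two Brownian motions from $a<b$, and put
\[
D(w,v)=g(w-a)g(v-b)-g(w-b)g(v-a).
\]
By the Karlin--McGregor formula, their two-point intensity at time $1$, on the event that they have not met, is $|D(w,v)|=\sgn(v-w)D(w,v)$. With $\mathcal E(x)=\erf(x/\sqrt2)$, the one-point intensity on this event is
\[
u_{ab}(w)=\int|D(w,v)|\,dv=\sgn(b-a)\big(g(w-a)\mathcal E(b-w)-g(w-b)\mathcal E(a-w)\big).
\]
Let $m_{ab}$ be the density of either motion at time $1$ on the event that they have met. Then $u_{ab}+2m_{ab}=g(\cdot-a)+g(\cdot-b)$. So the one-point intensity of the reacting pair is
\[
u_{ab}+(1-\theta)m_{ab}=\tfrac{1+\theta}2u_{ab}+\tfrac{1-\theta}2\big(g(\cdot-a)+g(\cdot-b)\big).
\]
The Markov property at time $1$ now gives
\begin{align*}
\rho^{\delta_a+\delta_b}(w,z)
={}&(1-\theta)m_{ab}(w)g(z-w)\\
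&+\int|D(w,v)|\Big(\tfrac{1+\theta}2u_{wv}(z)+\tfrac{1-\theta}2\big(g(z-w)+g(z-v)\big)\Big)dv\\
={}&\tfrac{1-\theta}2\big(g(w-a)+g(w-b)\big)g(z-w)+\tfrac{1-\theta}2\int\sgn(v-w)D(w,v)g(z-v)\,dv\\
&+\tfrac{1+\theta}2\int D(w,v)\big(g(z-w)\mathcal E(v-z)-g(z-v)\mathcal E(w-z)\big)dv .
\end{align*}
Work modulo the span of the $d+2d^2$ functions $g(w-a)$, $g(w-a)g(w-z)$ and $g(w-a)\mathcal E(w-z)$, with $a\in Z_1$ and $z\in Z_2$. What remains is $1-\theta$ times
\begin{align*}
\int_w^\infty D(w,v)g(z-v)\,dv
&=g(w-a)g(w-b)g(w-z)\int_0^\infty e^{-h^2-h(2w-z)}(e^{hb}-e^{ha})\,dh\\
&\sim\frac{b-a}{4w^2}\,g(w-a)g(w-b)g(w-z)\qquad\mbox{as }w\to\infty .
\end{align*}
These functions are linearly independent, because the sums $a+b+z$ are distinct. This proves (\ref{two}).

\head{Step 5. Close pairs.}
Take an entrance law with $P[N_{r'}(\R)\ge2]>0$, and fix $r>r'$. Write $\rho^{(2)}$ and $\rho^{(3)}$ for the two and three-point intensities at time $r$. We claim that
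\begin{equation}\label{close}
\rho^{(3)}(a,b,x)\le C|b-a|,\qquad\rho^{(2)}(a,b)=|b-a|\big(\gamma+O(|a|+|b|)\big),\qquad\mbox{with }\gamma>0 .
\end{equation}
Both intensities are averages over $\mu=N_{r'}$ of Pfaffians built from $A=H_{r-r'}A^\mu$, and the derivatives of $A-\epsilon$ are bounded uniformly in $\mu$. The derivative rows $a'$ and $b'$ do not involve $\epsilon$, so they differ by $O(|b-a|)$. This gives the first bound. It also shows that $\rho^{(2)}$, on $\{a<b\}$, is the restriction of a smooth function vanishing on the diagonal. This gives the expansion, for some $\gamma\ge0$.

To see that $\gamma>0$, consider for $y_1<y_2<y_3$
\[
R_t(y_1,y_2,y_3)=E\big[(1-S_t(y_1,y_2))(1-S_t(y_2,y_3))\big]\ge0 .
\]
With $B_t=E[A^{N_t}]-\epsilon$ we have
\[
R_t=-B_t(y_1,y_2)-B_t(y_2,y_3)-B_t(y_3,y_1),
\]
and the right side is antisymmetric on $\R^3$. By (\ref{spin}) and the Markov property, $B_r=(G_{r-r'}\otimes G_{r-r'})B_{r'}$. Hence
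\[
R_r(y_1,y_2,y_3)=\int_{v_1<v_2<v_3}\det[g_{r-r'}(y_i-v_j)]\,R_{r'}(v_1,v_2,v_3)\,dv .
\]
There are two particles at time $r'$ with positive probability, so $R_{r'}>0$ on a set of positive measure. At $(y_1,y_2,y_3)=(-h,0,h)$ the determinant is a positive multiple of the Vandermonde determinant of the numbers $e^{hv_j/(r-r')}$. It is therefore positive, and after division by $h^3$ it has a positive limit as $h\downarrow0$. Fatou's lemma gives $\liminf h^{-3}R_r(-h,0,h)>0$. On the other hand,
\[
R_r(-h,0,h)\le4E[N_r((-h,0))N_r((0,h))]=4\gamma h^3+O(h^4).
\]
So $\gamma>0$.

\head{Step 6. Reduction to two particles.}
For $a<b$ and small $\delta>0$ define
\[
\rho^\delta(a,b,w,z)=\delta\,\frac{\rho_{r,r,r+\delta,r+2\delta}(\sqrt\delta a,\sqrt\delta b,\sqrt\delta w,\sqrt\delta z)}{\rho^{(2)}(\sqrt\delta a,\sqrt\delta b)} .
\]
Restrict $a,b,w,z$ to a compact set. By Theorem \ref{T1}, $\rho^\mu(w,z)$ is a polynomial in finitely many iterated Gaussian integrals of $A^\mu$. It is therefore bounded uniformly in $\mu$. Moreover, given $\eta>0$, there is $\Lambda$ such that $|\rho^\mu(w,z)-\rho^{\mu'}(w,z)|\le\eta$ whenever $\mu$ and $\mu'$ agree on $[-\Lambda,\Lambda]$.

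Apply the Markov property at time $r$ and Brownian scaling. Bound the indicator that there is a third particle in $[-\Lambda\sqrt\delta,\Lambda\sqrt\delta]$ by the number of such particles. This gives
\[
\big|\rho^\delta(a,b,w,z)-\rho^{\delta_a+\delta_b}(w,z)\big|\le\eta+C\int_{|x|\le\Lambda\sqrt\delta}\frac{\rho^{(3)}(\sqrt\delta a,\sqrt\delta b,x)}{\rho^{(2)}(\sqrt\delta a,\sqrt\delta b)}\,dx,
\]
first almost everywhere, and then everywhere by continuity. By (\ref{close}), the last term is $O(\Lambda\sqrt\delta)$. Hence $\rho^\delta(a,b,w,z)\to\rho^{\delta_a+\delta_b}(w,z)$ pointwise as $\delta\downarrow0$.

Suppose that (\ref{type}) holds for $n=4$ on $(0,\infty)$. Take $Z_1,Z_2$ as in Step 4, and apply (\ref{rank}) with
\[
Z=(\{r\}\times\sqrt\delta Z_1)\cup(\{r+2\delta\}\times\sqrt\delta Z_2),\qquad t=r+\delta .
\]
For every small $\delta$, the functions $\rho^\delta(a,b,\cdot,z)$, with $a<b$ in $Z_1$ and $z\in Z_2$, span a space of dimension at most $M(1+8q^2d^2)$. Such a bound is expressed by the vanishing of minors, so it passes to the pointwise limit. For large $d$ this contradicts (\ref{two}), and the proof of Theorem \ref{T2} is complete. \hfill$\Box$

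\end{document}
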